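# Continuum percolation with interactions: the Potts limit in infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** The percolation probability, mean cluster size and pair-connectedness of interacting particles are $s\to1$ limits of quantities in Drory's Potts fluid, provided that this limit is taken in a finite system. We show that it can be taken last. For locally stable potentials of either sign and any range, at activities satisfying Dobrushin's condition, we bound every increasing cluster observable of the Potts fluid on both sides by the same observable of the interacting percolation model. The activities differ by $O(|s-1|)$, uniformly in the volume. Thus the spontaneous magnetization tends to the percolation probability wherever the latter is continuous, and the two thresholds are within $O(|s-1|)$. The proof rests on a stochastic comparison that needs no attraction and has optimal constants for repulsive forces. For hard-core fluids, the convergence of the magnetization is extended to the whole range of strong spatial mixing.

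## 1 Introduction

On a lattice, the relation between percolation and the Potts model has two parts. Fortuin and Kasteleyn [1] showed that percolation is the case $s=1$ of the $s$-state model. Fortuin [2] then bounded the model at $s\neq1$ on both sides by percolation. His bounds do not depend on the volume, so they control the limit $s\to1$ in the infinite system.

In the continuum the particles may interact, and their positions respond to the spins. Coniglio et al. [3] treated interacting clusters by a density expansion, and Klein [4] gave a Potts formulation of continuum percolation. In 1996 Drory [5] obtained the first part of the relation for general interactions and binding criteria. The magnetization, susceptibility and pair correlations of his Potts fluid become the percolation probability, mean cluster size and pair-connectedness. In particular,
$$\lim_{h\to0}\ \lim_{N\to\infty}\ \lim_{s\to1}M=P .\tag{1.1}$$

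At about the same time, Chayes, Chayes and Kotecký [6] and Georgii and Häggström [7] used cluster representations to prove phase transitions in the continuum. Later work treated random radii [8] and percolation of Gibbs processes at high and low activity [9]. As far as we know, the available comparisons for an interacting Potts fluid are with Poisson or Bernoulli models. They discard the interaction and do not become exact as $s\to1$.

This leaves two problems. The first is the order of limits in (1.1). A calculation of the spontaneous magnetization takes $N\to\infty$ and $h\to0$ at fixed $s$, and lets $s\to1$ only afterwards. The exchange is not automatic, because the cluster weight is non-local and exponential in the volume. Convergence of local quantities would give only an upper bound on the magnetization.

The second problem is that the usual tool is unavailable. The criterion of Holley and Preston [10, 11] requires the insertion rate of the larger system to dominate that of the smaller one, even when the larger system contains more particles. For hard spheres those extra particles can reduce the rate to zero.

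The present paper supplies the second part of the relation for interacting fluids. Section 2 defines the model and estimates the effect of the cluster weight. Section 3 proves the stochastic comparison and deduces the analogue of Fortuin's bounds. Section 4 applies it to the spontaneous magnetization, and Section 5 to the susceptibility and correlations. Section 6 treats denser fluids, and Section 7 states what remains open.

## 2 General formalism

We use the grand canonical ensemble in a bounded region $\Lambda\subset\mathbb R^d$ with free boundary, and absorb the temperature into the potential and the field. A configuration $\omega$ has $|\omega|$ particles and energy $H(\omega)$, the sum of an even pair potential $v$ over its pairs. It is *admissible* if $H(\omega)<\infty$. Write $\lambda(d\omega)=\sum_n dx_1\cdots dx_n/n!$ and $f=1-e^{-v}$. For admissible $\omega$, the Boltzmann factor for inserting $x$ is
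$$\kappa(x,\omega)=\prod_{y\in\omega}\bigl(1-f(x-y)\bigr).$$

We assume that $f$ is integrable and that $\kappa\le B$ for some constant $B$. This covers all integrable repulsions, with $B=1$, and hard cores with the usual attractive tails. With $f_\pm$ the positive and negative parts of $f$, put
$$C_\pm=B\int f_\pm ,\qquad z_0=\frac1{C_++C_-}.$$
The inequality $z<z_0$ is Dobrushin's condition. The fluid at activity $z$ is $\mu_z\propto z^{|\omega|}e^{-H}\lambda$.

In the percolation model, each pair of particles of this fluid is bound independently with probability $p(x-y)$, where $p$ is even. The cluster of $x$ is $\mathcal C_x$. We assume one of the following.

- (i) $p$ has bounded support, and $p\ge u>0$ near the origin.
- (ii) $v$ has a hard core, and $p$ is bounded by an integrable, radially decreasing function.

In the Potts fluid, equal spins have pair factor $e^{-v}$ and unequal spins have $(1-p)e^{-v}$. The field gives a factor $e^{(s-1)h}$ to state 1 and $e^{-h}$ to the other states. Summing over spins as in [5] gives
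$$\Xi=\int G(\omega)e^{-H(\omega)}\lambda(d\omega),\qquad G(\omega)=\bigl(ze^{(s-1)h}\bigr)^{|\omega|}\,W(\omega),\tag{2.1}$$
$$W(\omega)=\mathbb E_p\prod_{\mathcal C}w(|\mathcal C|),\qquad w(n)=1+(s-1)e^{-shn}.$$
Here $\mathbb E_p$ averages over independent bonds. The weights are positive for every real $s>0$ and $h\ge0$, and we take the resulting law of particles and bonds as the definition of the Potts fluid for such $s$. At $s=1$ it is the percolation model.

An *increasing observable* is a function $\Phi(x,\mathcal C)\ge0$ that increases with the set $\mathcal C$ and is bounded by a polynomial in $|\mathcal C|$. We write $\langle\Phi\rangle_{s,z,h}$ for the mean of $\sum_{x\in\omega}\Phi(x,\mathcal C_x)$, and $\langle\Phi\rangle_z$ when $s=1$. Differentiating (2.1), the magnetization per particle is
$$M_\Lambda=\frac{\partial_h\ln\Xi}{(s-1)\langle1\rangle_{s,z,h}}=\frac{\langle\Phi_{s,h}\rangle_{s,z,h}}{\langle1\rangle_{s,z,h}},\qquad \Phi_{s,h}=1-\frac{s}{e^{shn}+s-1},\quad n=|\mathcal C_x| .$$

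From now on $\sigma=\max(s^2,s^{-2})\le2$ and $0\le h\le1$. By Bernoulli's inequality, $\Phi_{s,h}$ lies between $1-e^{-hn}$ and $1-e^{-shn}$. Hence
$$1-e^{-hn/\sigma}\le\Phi_{s,h}\le1-e^{-\sigma hn}.\tag{2.2}$$

We need three elementary estimates. Let $\nu\propto Ge^{-H}\lambda$ be the law of the positions, and let
$$\Psi_p(\omega)=\mathbb E_p\sum_x\Phi(x,\mathcal C_x).$$
This function increases with both $\omega$ and $p$.

The first estimate concerns the bonds. Given the positions and all other bonds, a bond is present with probability $p/(p+(1-p)r)$. Here $r=1$ if its ends are already connected, and otherwise $r=w(n)w(n')/w(n+n')$. Since $w$ lies between $1$ and $s$, we have $1/\sigma\le r\le\sigma$. Revealing the bonds one at a time therefore compares them with independent bonds:
$$\nu(\Psi_{p/\sigma})\le\langle\Phi\rangle_{s,z,h}\le\nu(\Psi_{\min(1,\sigma p)}).\tag{2.3}$$

The second concerns the insertion of a particle. Give $\omega$ its weighted bonds and attach $x$ by independent bonds. Suppose that $x$ joins $k$ clusters, of sizes $n_1,\dots,n_k$. Then $W(\omega+x)/W(\omega)$ is the mean of $w(1+\sum n_i)/\prod w(n_i)$, a quantity between $\sigma^{-k-1}$ and $\sigma^{k+1}$. We claim that
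$$\mathbb E\,\sigma^k\le e^{K(\sigma-1)}$$
for a constant $K$ depending only on $v$ and $p$.

In case (ii), $k$ is at most the number of bonds at $x$, and the hard core bounds $\sum_y p(x-y)$. In case (i) we count by cells, as in [7]. Cover the binding range of $x$ by $J$ cells within which $p\ge u$, and order the particles in each cell. Then $k$ is at most the number of these particles with no bond to an earlier one in their cell. The bonds within cells dominate independent bonds of probability $u/2$. For those, the count is a sum of independent indicators with total mean at most $2J/u$. This proves the claim.

Since $\mathbb E\sigma^{-k}\ge1/\mathbb E\sigma^k$, we obtain, whenever $\omega+x$ is admissible,
$$ze^{-\varepsilon}\le\frac{G(\omega+x)}{G(\omega)}\le ze^{\varepsilon},\qquad\varepsilon=(K+2)(\sigma-1).\tag{2.4}$$

The third estimate is the classical comparison of bond and site dilution [12]. If $\omega^t$ keeps each particle independently with probability $t$, then
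$$\Psi_{tp}(\omega)\ge\mathbb E\,\Psi_p(\omega^t).\tag{2.5}$$
To see this, replace each bond by two independent oriented bonds, which does not change the law of the set reached from $x$. Site dilution keeps or discards together all the bonds pointing to a particle $y$. Switch to independent decisions, one $y$ at a time. Given everything else, the set reached is one of two nested sets. If $j\ge1$ bonds lead from the smaller set to $y$, the probability of the larger set rises from $t$ to $1-(1-t)^j$.

## 3 Comparison of the Potts fluid with the percolation model

Write $\nu\preceq\nu'$ if $\nu(\Psi)\le\nu'(\Psi)$ for every increasing $\Psi$ of polynomial growth in $|\omega|$. We shall use one known comparison [11]: a fluid whose density increases by at most a factor $c$ on inserting a particle is dominated by the Poisson process of intensity $c$.

Equation (2.4) says that the Potts fluid has an activity close to $z$, which however depends on the whole configuration. Let us state in advance what such a bound implies. Define
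$$\varphi(y)=\exp\Bigl(-\int_0^y\frac{C_+\,dr}{1-C_-r}\Bigr),\qquad F(y)=y\,\varphi(y).$$
Then $F'>0$ on $[0,z_0)$. For repulsive potentials, $F(y)=ye^{-C_+y}$.

**Result 1.** *Let $0<a\le b<z_0$. Let $\nu\propto Ge^{-H}\lambda$, where $G$ is any positive measurable function with $a\le G(\omega+x)/G(\omega)\le b$ whenever $\omega+x$ is admissible. Then*
$$\mu_{z_-}\preceq\nu,\qquad\text{where }F(z_-)=a\varphi(b).$$
*If $b\varphi(a)<F(z_0)$, then also*
$$\nu\preceq\mu_{z_+},\qquad\text{where }F(z_+)=b\varphi(a).$$
*Both roots are taken in $(0,z_0)$.*

We let $\nu$ relax under a birth-and-death dynamics whose activity changes in time. The activity is chosen so that the net flow of probability always removes particles, or always adds them. Birth-and-death dynamics underlies the Holley–Preston criterion [10], and transport along a relaxing semigroup is used for Gaussian and related measures in [13]. Here it is the moving activity that replaces attraction.

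The case $a=b$ is trivial, so let $a<b$. Normalize $G$ so that $\nu=Ge^{-H}\lambda$. Let particles die at rate 1 and be born at rate $\zeta(t)\kappa$. With
$$J(y,\omega)=G(\omega+y)-\zeta G(\omega),$$
the forward equation on admissible configurations is
$$\partial_tG(\omega)=-\sum_{y\in\omega}J(y,\omega-y)+\int_\Lambda\kappa(y,\omega)J(y,\omega)\,dy.\tag{3.1}$$

We first check that it has a solution for bounded continuous $\zeta$. Use the norm $\sup|G(\omega)|/r^{|\omega|}$, with $r\ge\max(b,2\sup\zeta)$. The equation has the form
$$\partial_tG+|\omega|G=\zeta\sum_{y\in\omega}G(\omega-y)+\mathcal KG,\tag{3.2}$$
with $\mathcal K$ bounded. Integrate against $e^{-|\omega|(t-t')}$. The resulting map has Lipschitz constant at most $\frac12+t\sup\|\mathcal K\|$, so it is a contraction on time intervals of a fixed length. This gives a solution for all $t$, bounded in norm on finite intervals.

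Put $\nu_t=G_te^{-H}\lambda$. Since $e^{-H}\le B^{|\omega|}$, we may differentiate under the integral, and we find
$$\frac{d}{dt}\nu_t(\Psi)=-\iint\kappa(y,\omega)J(y,\omega)\bigl[\Psi(\omega+y)-\Psi(\omega)\bigr]dy\,e^{-H(\omega)}\lambda(d\omega).\tag{3.3}$$
Mass is conserved. If $\Psi$ is increasing and $J$ has a constant sign, then $\nu_t(\Psi)$ is monotone in $t$.

Now let $a$ and $b$ depend on time, starting from the given values, and put $\delta=b-a$. We make two choices, one for each bound:
$$\text{lower:}\qquad \zeta=a,\qquad \dot a=-C_+a\delta,\qquad \dot b=-(1-C_-b)\delta,\tag{3.4}$$
$$\text{upper:}\qquad \zeta=b,\qquad \dot a=(1-C_-a)\delta,\qquad \dot b=C_+b\delta.\tag{3.5}$$
Under (3.4), $a\varphi(b)$ is conserved, so $\delta=(F(b)-F(z_-))/\varphi(b)$. Thus $b$ decreases to $z_-$, and $a$ has the same limit. Under (3.5), $b\varphi(a)$ is conserved and $\delta=(F(z_+)-F(a))/\varphi(a)$, so both tend to $z_+$. In each case $\delta>0$ at finite times.

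For admissible $\omega+x$, define
$$U(x,\omega)=G(\omega+x)-aG(\omega),\qquad V(x,\omega)=bG(\omega)-G(\omega+x).$$
Both are initially non-negative, and we must show that they remain so. We shall use the identities
$$U+V=\delta G(\omega),\qquad \delta G(\omega+x)=bU+aV.\tag{3.6}$$

Fix $(x,\omega)$, and put
$$k_\pm(y)=\kappa(y,\omega)f_\pm(x-y),\qquad k_0(y)=\kappa(y,\omega)-k_+(y).$$
These functions are non-negative, and
$$\kappa(y,\omega)=k_0+k_+,\qquad\kappa(y,\omega+x)=k_0+k_- .$$
The numbers $c_\pm=C_\pm-\int_\Lambda k_\pm$ are also non-negative. Let $T$ be the operator on the right of (3.1) with $k_0$ in place of $\kappa$, acting on $\omega$ at fixed $x$.

For any function $c(t)$, apply (3.1) at $\omega+x$ and at $\omega$. The difference $D=G(\omega+x)-cG(\omega)$ satisfies
$$\partial_tD=TD-J(x,\omega)+\int k_-J(y,\omega+x)\,dy-c\int k_+J(y,\omega)\,dy-\dot c\,G(\omega).$$
Take $c=a$ and $c=b$. For the lower choice $J=U$, and for the upper choice $J=-V$. In each integral that carries a negative sign, use the first identity in (3.6) to exchange $U$ and $V$. Both choices then give
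$$\begin{aligned}\partial_tU&=TU-U+\int k_-U(y,\omega+x)\,dy+a\int k_+V(y,\omega)\,dy+R_U,\\ \partial_tV&=TV-V+\int k_-V(y,\omega+x)\,dy+b\int k_+U(y,\omega)\,dy+R_V.\end{aligned}\tag{3.7}$$
The remainders are evaluated at $(x,\omega)$. By (3.4)–(3.6) they are
$$\begin{aligned}\text{lower:}\quad&R_U=ac_+(U+V),&&R_V=bc_-(U+V)+\delta V\!\int k_-,\\ \text{upper:}\quad&R_U=ac_-(U+V)-\delta U\!\int k_-,&&R_V=bc_+(U+V).\end{aligned}$$
Only admissible configurations occur with non-zero coefficients.

The system (3.7) is linear, and all its off-diagonal coefficients are non-negative. Its diagonal coefficients are bounded, apart from $-|\omega|$. After multiplying $(U,V)$ by $e^{\Gamma t}$ with $\Gamma$ large, it takes the form (3.2) with a bounded, positivity-preserving $\mathcal K$. Let $n(t)$ be the largest norm of the negative part of this solution up to time $t$. The estimate used for existence gives
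$$n(t)\le\bigl(\tfrac12+t\sup\|\mathcal K\|\bigr)\,n(t).$$
Hence $n$ vanishes on an interval of fixed length and, by repetition, at all times.

So $U,V\ge0$, and (3.6) gives $G_t\ge0$. It follows that
$$a(t)^{|\omega|}\le G_t(\omega)/G_t(\emptyset)\le b(t)^{|\omega|}.$$
By dominated convergence, $\nu_t(\Psi)$ tends to $\mu_{z_-}(\Psi)$ for the lower choice and to $\mu_{z_+}(\Psi)$ for the upper one. By (3.3), it decreases in the first case and increases in the second. This proves Result 1.

The constants cannot be improved within the class of repulsive potentials with a given $C_+$. Let $v$ be infinite on a set $A$ and zero elsewhere, where $A$ consists of two opposite cubes of total volume $C_+$, far from the origin. Particles in $A$ do not interact with each other. Let $\Lambda$ be the union of $A$ and a small ball at the origin, and give activity $a$ to the ball and $b$ to $A$. The probability that the ball is occupied, divided by its volume, tends to $ae^{-C_+b}$ as the ball shrinks. Under $\mu_z$ the same ratio tends to $F(z)$. So no $z\in(z_-,z_0)$ can replace $z_-$. Exchanging $a$ and $b$ gives the corresponding statement for $z_+$.

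Two consequences of Result 1 will be needed. Taking $\nu=\mu_{z'}$, $b=z'$ and $a=F(z)/\varphi(z')$ gives
$$\mu_z\preceq\mu_{z'}\qquad(z\le z'<z_0).\tag{3.8}$$

Next, let $\mu_z^t$ be the law of $\omega^t$ under $\mu_z$. It has the form required in Result 1, with
$$G(\omega)=(tz)^{|\omega|}\int\bigl((1-t)z\bigr)^{|\eta|}e^{H(\omega)-H(\omega+\eta)}\lambda(d\eta).$$
Therefore $G(\omega+x)/G(\omega)=tz\,\mathbb E\prod_{y\in\eta}(1-f(x-y))$, where $\eta$ is dominated by the Poisson process of intensity $(1-t)zB$. Since $1-f_+\le1-f\le1+f_-$, the ratio lies between $tze^{-(1-t)zC_+}$ and $tze^{(1-t)zC_-}$. For $z<z_0$ it thus lies in $[t^2z,z]$, and
$$\mu_{z'}\preceq\mu_z^t,\qquad\text{where }F(z')=t^2F(z).\tag{3.9}$$

We can now return to the Potts fluid, taking $a=ze^{-\varepsilon}$ and $b=ze^{\varepsilon}$ from (2.4). Redefine $z_\pm$ by
$$F(z_-)=\sigma^{-2}a\varphi(b),\qquad F(z_+)=\sigma^2b\varphi(a),\tag{3.10}$$
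and define $z_1,z_2$ by $F(z_1)=a\varphi(b)$ and $F(z_2)=b\varphi(a)$. Write $p'=\min(1,\sigma p)$, so that $p'/\sigma\le p$. Then (2.3), Result 1, (2.5) and (3.9) give
$$\langle\Phi\rangle_{s,z,h}\ge\mu_{z_1}(\Psi_{p/\sigma})\ge\mu_{z_1}^{1/\sigma}(\Psi_p)\ge\mu_{z_-}(\Psi_p),$$
$$\langle\Phi\rangle_{s,z,h}\le\mu_{z_2}(\Psi_{p'})\le\mu_{z_+}^{1/\sigma}(\Psi_{p'})\le\mu_{z_+}(\Psi_p).$$
Because $F'>0$, we arrive at the following statement.

**Result 2.** *For each compact interval $I\subset(0,z_0)$ there are constants $L,s_0>0$ with the following property. If $z\in I$ and $|s-1|\le s_0$, then (3.10) defines activities with $|z_\pm-z|\le L|s-1|$, and*
$$\langle\Phi\rangle_{z_-}\le\langle\Phi\rangle_{s,z,h}\le\langle\Phi\rangle_{z_+}\tag{3.11}$$
*for every bounded $\Lambda$, every $h\in[0,1]$ and every increasing observable $\Phi$.*

All three terms have the same interaction and the same binding function. At $s=1$ they coincide.

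## 4 The spontaneous magnetization and the percolation probability

To use (3.11) we need the thermodynamic limit of the percolation model. It follows from a standard coupling (see [14]), which we include for completeness.

Let $\Lambda\subset\Lambda'$ and $z,z'\le\bar z<z_0$. Run the birth-and-death dynamics of the two fluids together, with common births at the smaller of the two rates and common deaths. The pair returns to the empty state in finite mean time, so it has a stationary law. Its marginals are the two fluids.

Let $e(x)$ be the stationary density of particles that belong to only one of them. This equals their mean birth rate, so $e\le\bar zB$. Adding a particle $y$ changes $\kappa(x,\cdot)$ by at most $B|f(x-y)|$. Passing through the common part of the two configurations, we get
$$e(x)\le B|z-z'|+\bar zB\int|f(x-y)|\,e(y)\,dy\qquad(x\in\Lambda).$$
The kernel has mass $\bar z/z_0<1$. By iteration, $e(x)$ is at most $B|z-z'|/(1-\bar z/z_0)$, plus a term that vanishes as the distance from $x$ to $\Lambda^c$ grows. Thus the fluids converge in total variation on bounded sets. The limit is translation invariant and continuous in $z$.

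The value of $\min(|\mathcal C_x|,n)$ is determined within distance $nr$ of $x$, unless some path of at most $n$ bonds from $x$ contains a bond longer than $r$. By Poisson domination, the density of such $x$ is at most a constant depending on $n$ times $\int_{|y|>r}p$. Poisson domination also gives uniform integrability of the particle counts.

Consequently, let $\Phi$ be a function of $|\mathcal C_x|$ with a finite limit at infinity, and give it that value on infinite clusters. Along growing cubes, $\langle\Phi\rangle_z/|\Lambda|$ converges to the corresponding infinite-volume density, which is continuous in $z$.

Denote this density by $\rho(z)$ for $\Phi=1$, and by $m(z,h)$ for $\Phi=1-e^{-h|\mathcal C_x|}$. Poisson domination gives $\rho(z)\ge ze^{-zC_+}>0$. As $h\downarrow0$, $m(z,h)$ decreases to the density $\theta(z)$ of particles in infinite clusters. The percolation probability is $P=\theta/\rho$. By (3.8), $\rho$, $m$ and $\theta$ are non-decreasing in $z$.

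Let $M^+(s,z,h)$ and $M^-(s,z,h)$ be the upper and lower limits of $M_\Lambda$ along growing cubes. We do not assume that the Potts fluid has a unique Gibbs state. By (2.2) and (3.11), for $h>0$,
$$\frac{m(z_-,h/\sigma)}{\rho(z_+)}\le M^-\le M^+\le\frac{m(z_+,\sigma h)}{\rho(z_-)}.\tag{4.1}$$
Letting $h\downarrow0$ at fixed $s$, every limiting value $M_0$ of these magnetizations satisfies
$$\frac{\theta(z_-)}{\rho(z_+)}\le M_0(s,z)\le\frac{\theta(z_+)}{\rho(z_-)}.\tag{4.2}$$

Now let $(s,h)\to(1,0)$ in any manner with $h>0$. On the left of (4.1), use $m\ge\theta$. On the right, replace $\sigma h$ by a fixed $h_0$, use continuity in $z$, and then let $h_0\downarrow0$. This gives
$$P(z-)\le\liminf M^-\le\limsup M^+\le P(z).$$
Since $\theta$ is monotone and $\rho$ is continuous, we have proved the following.

**Result 3.** *Let $z<z_0$ be a point at which $P$ is left-continuous. This includes every $z$ with $P(z)=0$, and all but countably many others. Then $M^\pm(s,z,h)\to P(z)$ as $(s,h)\to(1,0+)$. In particular,*
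$$\lim_{s\to1}\ \lim_{h\downarrow0}\ \lim_{\Lambda\uparrow\mathbb R^d}M_\Lambda=P(z),\tag{4.3}$$
*where the inner limits may be upper or lower limits.*

*Moreover, suppose that the percolation threshold $z_c=\inf\{z:P(z)>0\}$ lies in the interior of the interval $I$ of Result 2. For $z\in I$ and $|s-1|\le s_0$, the Potts fluid has zero spontaneous magnetization if $z<z_c-L|s-1|$, and positive spontaneous magnetization if $z>z_c+L|s-1|$.*

For $d\ge2$, the range $z<z_0$ does contain the transition when the binding range is large enough. Indeed, multiply the activity in a set $A$ by $\tau\in[0,1]$. The derivative of $\ln\Xi$ in $\tau$ is $z\int_A\mathbb E\kappa\ge ze^{-zC_+}|A|$. Hence $A$ is empty with probability at most $\exp(-ze^{-zC_+}|A|)$. Suppose that $p=1$ up to distance $R$. The Peierls argument, applied to empty cells of side $R/(2\sqrt d)$, then gives $P(z)>0$ for large $R$. The number $z_0$ does not depend on $R$.

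## 5 Susceptibility and correlation functions

Let $S(z)\in[1,\infty]$ be the mean size of the cluster of a typical particle. Define the zero-field susceptibility of the infinite Potts fluid by
$$\chi^+=\limsup_{h\downarrow0}M^+/h,\qquad\chi^-=\liminf_{h\downarrow0}M^-/h.$$
Monotone convergence gives $m(z,h)/h\to\rho(z)S(z)$, so $\rho S$ is non-decreasing in $z$. From (4.1),
$$\frac{\rho(z_-)S(z_-)}{\sigma\rho(z_+)}\le\chi^-\le\chi^+\le\frac{\sigma\rho(z_+)S(z_+)}{\rho(z_-)}.\tag{5.1}$$

Put $z_T=\sup\{z<z_0:S(z)<\infty\}$. Split $|\mathcal C_x|$ into $\min(|\mathcal C_x|,n)$ and the remainder. The density of the first part is continuous in $z$. By (3.8) and truncation, the density of the remainder is non-decreasing in $z$. It therefore tends to zero as $n\to\infty$, uniformly on compact subsets of $(0,z_T)$, and $S$ is continuous there. Hence
$$\lim_{s\to1}\chi^\pm(s,z)=S(z)\qquad(z<z_0,\ z\ne z_T).\tag{5.2}$$
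For $z>z_T$, the susceptibility is infinite for all $s$ close enough to 1.

We turn to the correlations at $h=0$. Let $\rho^{(2)}_\Lambda$ be the two-spin density. Given the bonds, the clusters have independent uniform spins. So, for spin values $\alpha\neq\gamma$ and bounded sets $A,A'$,
$$s\int_A\!\int_{A'}\bigl[\rho^{(2)}_\Lambda(x,\alpha;y,\alpha)-\rho^{(2)}_\Lambda(x,\alpha;y,\gamma)\bigr]dy\,dx=\langle\Phi_{A,A'}\rangle_{s,z,0},$$
where
$$\Phi_{A,A'}=\mathbf 1_A(x)\,\bigl|(\mathcal C_x\setminus\{x\})\cap A'\bigr|.$$
The right side defines this difference for real $s$. The observable is increasing, so (3.11) applies.

Suppose that $P(z)=0$. In the two percolation bounds, the contribution of clusters of size at most $n$ converges by the argument of Section 4. By Cauchy–Schwarz and Poisson domination, the rest is at most a constant times the square root of the mean number of $x\in A$ with $|\mathcal C_x|>n$. As $\Lambda\uparrow\mathbb R^d$, then $s\to1$, then $n\to\infty$, this number tends to $\theta(z)|A|=0$. With $g^\dagger$ the pair-connectedness of the infinite percolation model, we obtain
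$$\lim_{s\to1}\ \lim_{\Lambda\uparrow\mathbb R^d}\langle\Phi_{A,A'}\rangle_{s,z,0}=\rho^2\int_A\!\int_{A'}g^\dagger(x,y)\,dy\,dx.\tag{5.3}$$
Again the inner limit may be an upper or a lower limit. Equations (4.3), (5.2) and (5.3) are the three identities of [5], with $s\to1$ taken last.

## 6 Denser fluids

We now drop the condition $z<z_0$. Assume instead that $v$ has a hard core, that $v$ and $p$ have finite range, and that the fluid has *strong spatial mixing* at activity $z$. This means the following. For every box $Q$, every $\Delta\subset Q$ and all admissible boundary conditions $\xi,\xi'$, the two laws on $\Delta$ differ in total variation by at most
$$c_1|\Delta|\exp\bigl(-c_2\operatorname{dist}(\Delta,\xi\triangle\xi')\bigr).$$
In particular, the percolation model has a thermodynamic limit.

For finite-range repulsions this condition holds when $zC_+<e$ [15]. Göbel et al. [16] extended it to all activities below a spectral threshold. For hard spheres their threshold is $zC_+\approx7.56$ in two dimensions and $zC_+\approx11.6$ in three. The condition concerns only the fluid without spins.

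We write $P(z;p)$ to display the binding function.

**Result 4.** *Under these assumptions, as $(s,h)\to(1,0+)$,*
$$\lim_{t\uparrow1}P(z;tp)\le\liminf M^-\le\limsup M^+\le P(z;p).\tag{6.1}$$
*Thus (4.3) holds whenever $P(z;p)=0$. For the binding functions $tp$, it holds for all but countably many $t\in(0,1]$.*

The idea is that the Potts fluid dominates the fluid $\mu=\mu_z$ with a sparse, independent set of blocks emptied.

Divide space into cubic cells whose side exceeds the range of $v$, and let $\Lambda$ be a cube made of cells. A *block* $Q$ is the intersection of $\Lambda$ with a cube of $\ell=k^d$ cells. Counting all translates that meet $\Lambda$, there are $\mathcal N=O(|\Lambda|)$ blocks. Each cell lies in $\ell$ blocks, and touches at most $\ell'=(k+2)^d-k^d$ others. Let $E_Q$ be the conditional expectation under $\mu$, given the particles outside $Q$.

We choose $k$ as in [17]. Suppose that two boundary conditions differ in one cell touching $Q$. Couple the two laws in $Q$ optimally on the cells farther than a large multiple of $\ln k$ from that cell. By strong spatial mixing, the mean number of differing cells in $Q$ is at most some $\bar D=O(\ln^dk)$. Since $\ell'=O(k^{d-1})$, we can fix $k$ so that
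$$32\,\ell'(1+\bar D)\le\ell .$$

Put
$$g_0=\frac{d\nu}{d\mu},\qquad g_{n+1}=\frac1{\mathcal N}\sum_QE_Qg_n,\qquad\nu_n=g_n\mu .$$
The hard core bounds the number of particles in a cell. So, by (2.4), changing one cell changes $\ln g_0$ by at most some $\gamma_0=O(|s-1|)$. Take $s$ close enough to 1 that $16\ell\gamma_0\le1$. We claim that changing one cell changes $\ln g_n$ by at most
$$\gamma_n=\gamma_0\Bigl(1-\frac{\ell}{16\mathcal N}\Bigr)^n.\tag{6.2}$$

Assume this for $g=g_n$ and $\gamma=\gamma_n$. Changing $j$ cells changes $\ln g$ by at most $2j\gamma$, since we may first empty them and then refill them. In particular, $E_Qg$ and $g_{n+1}$ are within a factor $e^{2\ell\gamma}\le2$ of $g$.

Let $\omega$ and $\omega'$ differ in one cell, and consider $E_Qg(\omega')-e^\gamma E_Qg(\omega)$. There are three cases.

1. If $Q$ contains the cell, the two expectations are equal. The difference is at most $-\gamma g(\omega)/2$.
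2. If $Q$ neither contains nor touches the cell, the two conditional laws agree. The difference is at most zero.
3. If $Q$ touches the cell, use the coupling above, with $D\le\ell$ differing cells. The difference is at most $2g(\omega)\,\mathbb E\bigl(e^{2\gamma(1+D)}-1\bigr)\le8\gamma(1+\bar D)g(\omega)$.

The sum over blocks is at most $-\gamma\ell g(\omega)/4$. Therefore
$$g_{n+1}(\omega')\le\Bigl(e^\gamma-\frac{\gamma\ell}{8\mathcal N}\Bigr)g_{n+1}(\omega)\le e^{\gamma_{n+1}}g_{n+1}(\omega).$$
This proves (6.2). It follows that $\nu_n\to\mu$ and that $\sum_n\gamma_n=16\mathcal N\gamma_0/\ell$.

Write $\Delta_Q\Psi=\Psi(\omega)-\Psi(\omega\setminus Q)$. Since $\Psi(\omega\setminus Q)$ depends only on the outside of $Q$,
$$\nu_{n+1}(\Psi)-\nu_n(\Psi)=\frac1{\mathcal N}\sum_Q\mu\bigl((E_Qg_n-g_n)\Delta_Q\Psi\bigr).$$
Also, $|E_Qg_n-g_n|\le4\ell\gamma_ng_n\le8\ell\gamma_ng_{n+1}$. Summing over $n$ gives
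$$|\nu(\Psi)-\mu(\Psi)|\le64\,\mathcal N\gamma_0\sup_{Q,\omega}|\Delta_Q\Psi|.\tag{6.3}$$

If $\Psi$ is increasing, then $\Delta_Q\Psi\ge0$, and the same identity gives
$$\nu_{n+1}\Bigl(\Psi-\frac{\pi_n}{\mathcal N}\sum_Q\Delta_Q\Psi\Bigr)\le\nu_n(\Psi),\qquad \pi_n=8\ell\gamma_n\le\tfrac12 .$$
The function on the left is the mean of $\Psi$ after a uniformly chosen block is emptied with probability $\pi_n$. It is again increasing, so the inequality can be iterated. Each step removes no more than a Poisson number of uniform blocks with mean $2\pi_n$, because $1-e^{-2\pi_n}\ge\pi_n$. The total mean per block is $256\gamma_0$. Hence
$$\nu\succeq\bigl(\mu\text{ with each block emptied independently with probability }\pi\bigr),\qquad \pi=1-e^{-256\gamma_0}.\tag{6.4}$$

We can now prove the lower bound in (6.1). By (2.2), $\Phi_{s,h}$ is at least
$$\Phi=e^{-h/\sigma}-e^{-h|\mathcal C_x|/\sigma}.$$
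This vanishes on isolated particles, so removing a particle has the same effect as cutting its bonds.

At most some fixed number $N_1$ of pairs within binding range have an end in a given block. For each block and each such pair, place a mark independently with probability $\pi^{1/N_1}$. A block receives all its marks with probability at least $\pi$, independently of other blocks. So cutting all marked pairs is at least as destructive as emptying the blocks in (6.4). Pairs are unmarked independently, each with probability at least $1-2\ell\pi^{1/N_1}$, which tends to 1 as $s\to1$.

Fix $t<1$. By (2.3) and (6.4), for $s$ close enough to 1,
$$\liminf_\Lambda\frac{\langle\Phi_{s,h}\rangle_{s,z,h}}{|\Lambda|}\ge\lim_\Lambda\frac{\mu(\Psi_{tp})}{|\Lambda|}\ge e^{-h/\sigma}\rho(z)P(z;tp).$$
Equation (6.3) with $\Psi=|\omega|$ shows that the density of the Potts fluid is $\rho(z)+O(|s-1|)$. The lower bound follows.

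For the upper bound, fix $n_0$ and use
$$\Phi_{s,h}\le\sigma hn_0+\mathbf 1\{|\mathcal C_x|>n_0\}.$$
The indicator is local and the degrees are bounded. The corresponding function $\Psi_{\min(1,\sigma p)}$ therefore has $|\Delta_Q\Psi|$ bounded independently of $\Lambda$, and it differs from $\Psi_p$ by $O(|s-1|\,|\Lambda|)$. By (2.3) and (6.3), $\limsup M^+$ is at most the probability that a typical particle of the percolation model has $|\mathcal C_x|>n_0$. Letting $n_0\to\infty$ gives (6.1).

The last assertion of Result 4 holds because $P(z;tp)$ is monotone in $t$.

## 7 Conclusion

For $z<z_0$, the identities between the Potts fluid and continuum percolation are the case $s=1$ of two-sided inequalities that keep the interaction and hold uniformly in the volume. The spontaneous magnetization, susceptibility and pair correlations may therefore be computed in the infinite system before letting $s\to1$. The onset of magnetic order is within $O(|s-1|)$ of the percolation threshold. For hard-core fluids, the statement about the limiting magnetization extends to every activity with strong spatial mixing.

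Three matters are not settled here. Where the percolation probability jumps, in the activity or in the binding strength, we only place the limit between the two values. We have not treated fixed particle number. Finally, both comparisons use the relaxation of the underlying fluid, so they give no information where that fluid has coexisting phases.

Result 1 uses nothing about the Potts weight beyond (2.4). It applies equally to any other perturbation, local or not, that changes the cost of inserting a particle by a small bounded amount.
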